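\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\mE{{\mathbb E}}
\def\mP{{\mathbb P}}
\def\cN{{\mathcal N}}
\def\cM{{\mathcal M}}
\def\cE{{\mathcal E}}
\def\cD{{\mathcal D}}
\def\sA{{\mathscr A}}
\def\sL{{\mathscr L}}
\def\sP{{\mathscr P}}
\def\dif{{\mathrm d}}
\def\e{{\mathrm e}}
\def\eps{\varepsilon}
\def\leq{\leqslant}
\def\geq{\geqslant}
\allowdisplaybreaks

\begin{document}

\title[Irregular SDEs with state-dependent jump intensity]{Irregular SDEs with state-dependent jump intensity: a short proof of strong well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Xie and Xu on strong existence and pathwise uniqueness for SDEs with a stable-like jump intensity of index $\alpha\in(1,2)$ and a fractional Sobolev drift. Their hypotheses force the generator to be a lower order perturbation of a L\'evy generator, so that one convolution kernel of mass at most $1/2$ replaces the heat kernel analysis. No symmetry is needed, and in dimension one the drift only has to be locally bounded.
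\end{abstract}

\maketitle

\section{Introduction}

Let $\nu$ be a L\'evy measure on $\R^d$, and let $b:\R^d\to\R^d$ and $\sigma:\R^d\times\R^d\to[0,\infty)$ be Borel. Put
$$
J_zf(x):=f(x+z)-f(x),\qquad D_zf:=J_zf-1_{\{|z|\leq1\}}z\cdot\nabla f .
$$
This paper concerns the process generated by
\begin{equation}\label{oper}
\sL f(x):=b(x)\cdot\nabla f(x)+\int_{\R^d}D_zf(x)\,\sigma(x,z)\,\nu(\dif z).
\end{equation}
It can be realized by thinning a Poisson random measure $\cN$ of intensity $\nu(\dif z)\dif r\dif t$ on $\R^d\times[0,\infty)\times[0,\infty)$. Write $\tilde\cN$ for the compensated measure and $\hat\cN:=1_{\{|z|\leq1\}}\tilde\cN+1_{\{|z|>1\}}\cN$. The resulting stochastic differential equation (SDE) is
\begin{equation}\label{sde}
X_t=x+\int_0^tb(X_s)\dif s+\int_0^t\!\!\int_0^\infty\!\!\!\int_{\R^d}1_{[0,\sigma(X_{s-},z)]}(r)\,z\,\hat\cN(\dif z,\dif r,\dif s).
\end{equation}

Kurtz \cite{Ku} solved \eqref{sde} for Lipschitz $b$ under an $L^1$-Lipschitz condition on $\sigma$. For additive stable noise, the theory of irregular drifts begins with Tanaka, Tsuchiya and Watanabe \cite{TTW}. Priola \cite{Pr} treated H\"older drifts and Zhang \cite{Zh} fractional Sobolev drifts, in both cases of order greater than $1-\alpha/2$. Xie and Xu \cite{XX} extended Zhang's result to \eqref{sde}, and it is their theorem that we prove again here.

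The proof in \cite{XX} starts from the parametrix construction of the heat kernel of the non-local part of $\sL$, due to Chen and Zhang \cite{CZ}. It estimates derivatives of that kernel of order above $\alpha$, transfers the estimates to Bessel potential spaces by complex interpolation, and solves a semilinear equation to reach Krylov's estimate. Existence is taken from the theory of martingale problems. Later work on related equations rests either on the same heat kernels \cite{XZ} or on Littlewood--Paley theory \cite{CZZ,SX,Zhao}. The closest of these papers is that of Song and Xie \cite{SX}, on \eqref{sde} with $\alpha\leq1$.

Our proof keeps the outline of \cite{XX}, namely Krylov's estimate followed by Zvonkin's transformation \cite{Zv}, but needs none of these tools. It differs in three respects.

First, the two continuity assumptions on $\sigma$ together imply that $\sL$ differs from a fixed L\'evy generator by an operator of order strictly less than $\alpha$ (Lemma \ref{order}). This is the main observation. Composed with the L\'evy resolvent, the difference is dominated pointwise by convolution with a kernel $H$ of mass at most $1/2$. Krylov's estimate and the solution of Zvonkin's equation are then two geometric series.

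Second, convolutions commute with translations. The Sobolev regularity of Zvonkin's map therefore follows by taking a finite difference of its equation and using $H$ once more.

Third, one application of It\^o's formula gives a stability estimate for approximate solutions. It yields both uniqueness and strong existence, without weak solutions or a time change.

Several ingredients are borrowed. Resolvent and semigroup series for lower order perturbations are classical; see \cite{Ko,BJ,CW,Jin}. Splitting off an isotropic stable process is done in \cite{CZ}. The elliptic form of Zvonkin's transformation is the one in \cite{Pr,XX}, and maximal functions are used as in \cite{CD,Zh,XX}. The regularity argument combines Nirenberg's difference quotients with Marchaud's inequality. The separate treatment of jumps accepted by both solutions and by only one comes from \cite{KP,XX}. Smoothing the absolute value is the method of Yamada and Watanabe \cite{YW}; for its use with jumps see \cite{LM}, and for the exponent $(\alpha+1)/2$ in dimension one see \cite{ABM}. The existence proof uses Tonelli's delay scheme, in the spirit of \cite{GK}.

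Section 2 states the theorem. Section 3 constructs $H$, Section 4 derives Krylov's estimate and Zvonkin's transformation, and Section 5 completes the proof. We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$ and $B_n$ for the closed ball of radius $n$ about the origin. Constants $C$ may vary from line to line.

\section{Main result}

We assume throughout that $\alpha\in(1,2)$ and
\begin{equation}\label{nu}
\nu(\dif z)=\tilde\kappa(z)|z|^{-d-\alpha}\dif z,\qquad 0<\kappa_0\leq\tilde\kappa(z)\leq\kappa_1<\infty .
\end{equation}
The measure $\cN$ is Poisson with respect to a filtration satisfying the usual conditions. A \emph{solution} of \eqref{sde} consists of a stopping time $\varsigma>0$ and an adapted process $X$, c\`adl\`ag on $[0,\varsigma)$ and unbounded there if $\varsigma<\infty$, which satisfies \eqref{sde} up to and including each of the times
$$
\tau_n(X):=\inf\{t<\varsigma:|X_t|\geq n\},\qquad n>|x|.
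$$
Note that $\tau_n(X)\uparrow\varsigma$. The solution is \emph{strong} if it is adapted to the augmented filtration of $\cN$.

\begin{theorem}\label{main}
Assume \eqref{nu}, and assume the following for every $n\in\mathbb N$, with constants and exponents that may depend on $n$.
\begin{enumerate}
\item[{\bf (H$\sigma$)}] There are $q>d/\alpha$ and $\zeta\in L^q(B_n)$ such that, for almost all $x,y\in B_n$,
\begin{equation}\label{a1}
\int_{\R^d}|\sigma(x,z)-\sigma(y,z)|(|z|\wedge1)\nu(\dif z)\leq|x-y|\big(\zeta(x)+\zeta(y)\big).
\end{equation}
There are $k_0,k_1,C>0$ and $\beta\in(0,1)$ such that, for all $x,y\in B_n$ and $z\in\R^d$,
\begin{equation}\label{ho}
k_0\leq\sigma(x,z)\leq k_1,\qquad|\sigma(x,z)-\sigma(y,z)|\leq C|x-y|^\beta .
\end{equation}
\item[{\bf (Hb)}] The drift $b$ is bounded on $B_n$. If $d\geq2$, there are $\theta\in(1-\frac\alpha2,1)$ and $p>2d/\alpha$ with
\begin{equation}\label{sob}
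\int_{B_n}\int_{B_n}\frac{|b(x)-b(y)|^p}{|x-y|^{d+\theta p}}\dif x\dif y<\infty .
\end{equation}
\end{enumerate}
Then \eqref{sde} has a strong solution $(X,\varsigma)$ from each $x\in\R^d$, every solution from $x$ coincides with it almost surely, and
\begin{equation}\label{xt}
\lim_{t\uparrow\varsigma}|X_t|=\infty\quad\text{a.s. on }\{\varsigma<\infty\}.
\end{equation}
\end{theorem}

\begin{remark}\rm
(1) This contains \cite[Theorem 2.1]{XX}, which assumes in addition that $\tilde\kappa$ and $\sigma(x,\cdot)$ are even and that \eqref{sob} holds also for $d=1$.

(2) Lebesgue exponents are at least $1$, as in \cite[Section 4]{XX}. For $q$ this is automatic unless $d=1$. We claim nothing for $q<1$, where no Krylov estimate can hold.

(3) The explosion statement of \cite{XX} has to be read on $\{\varsigma<\infty\}$, as in \eqref{xt}. Indeed, the theorem covers one-dimensional symmetric stable processes, which are recurrent.
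\end{remark}

\section{Resolvent kernel estimates}

Until the last two steps of Section 5 we work under the following global hypotheses, in which $B$ is a fixed ball.
\begin{enumerate}
\item[{\bf (H$\sigma'$)}] Conditions \eqref{a1} and \eqref{ho} hold for all $x\neq y$ in $\R^d$, where $\zeta:\R^d\to[0,\infty]$ is a Borel function in $L^q(\R^d)$, $1\leq q<\infty$ and $q>d/\alpha$. For $x\notin B$, $\sigma(x,z)=\sigma_0(z)$ does not depend on $x$.
\item[{\bf (Hb$'$)}] We have $|b|\leq K1_B$ for some $K>0$. If $d\geq2$, then $\|J_hb\|_{2q}\leq C|h|^\theta$ for all $h$, where $1-\frac\alpha2<\theta<\min\{\frac12,2-\alpha\}$.
\end{enumerate}
Define
$$
m(z):=\sup_x|\sigma(x,z)-\sigma_0(z)|\ \text{ for }|z|\leq1,\qquad m(z):=k_1\ \text{ for }|z|>1 .
$$

\begin{lemma}\label{order}
For every $\gamma<\alpha$ sufficiently close to $\alpha$,
\begin{equation}\label{m}
\int_{\R^d}(|z|^\gamma\wedge1)\,m(z)\,\nu(\dif z)<\infty .
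\end{equation}
\end{lemma}

\begin{proof}
Let $\bar m(z):=\int_B|\sigma(x,z)-\sigma_0(z)|\dif x$. Fix $y\notin B$ with $\zeta(y)<\infty$ and integrate \eqref{a1} over $x\in B$. This gives $\int_{|z|\leq1}|z|\bar m(z)\nu(\dif z)<\infty$. Comparing $\sigma(x,z)-\sigma_0(z)$ with its average over a ball of radius $\ell$ about $x$, we get from \eqref{ho}
$$
m(z)\leq C\ell^\beta+C\ell^{-d}\bar m(z),\qquad |z|\leq1,\ \ell>0 .
$$
Take $\ell=|z|^c$ with $c=(\alpha-1)/(d+\beta)$. Then
$$
|z|^\gamma m(z)\leq C|z|^{\gamma+c\beta}+C|z|^{\gamma-cd}\bar m(z).
$$
If $\gamma>\alpha-c\beta$, the first exponent exceeds $\alpha$ and the second exceeds $1$. Both terms are then $\nu$-integrable on $\{|z|\leq1\}$.
\end{proof}

We fix $\gamma<\alpha$ so close to $\alpha$ that \eqref{m} holds and
\begin{equation}\label{gamma}
2\gamma>\alpha+1,\qquad\text{and, if }d\geq2,\qquad\vartheta:=\gamma-1+\theta\in(\tfrac\alpha2,1).
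\end{equation}
Call a pair $(v,a)$, with $v\in\R^d$ and $a:\R^d\to[0,k_1]$ Borel, \emph{admissible} if $|v|\leq K$ and $|a-\sigma_0|\leq m$. Every pair $(b(y),\sigma(y,\cdot))$ is admissible. If $(v,a)$ is admissible, so is $(v,a^\circ)$, where $a^\circ(z):=a(z)1_{\{|z|\leq1\}}$. Set
$$
\sA u:=\int_{\R^d}D_zu\;\sigma_0(z)\nu(\dif z),\qquad
\sP^{v,a}u:=v\cdot\nabla u+\int_{\R^d}D_zu\;(a-\sigma_0)(z)\nu(\dif z).
$$

Let $L$ be the L\'evy process generated by $\sA$. Since $\sigma_0\nu\geq k_0\kappa_0|z|^{-d-\alpha}\dif z$, it is in law the sum of an isotropic $\alpha$-stable process and an independent L\'evy process. The stable density has the form $t^{-d/\alpha}\pi(t^{-1/\alpha}\cdot)$, where $\pi$ is smooth and bounded and $\nabla\pi,\nabla^2\pi\in L^1$. (By subordination \cite{Sa}, $\pi$ is a mixture of Gaussians whose variance has all negative moments.) Convolution with a probability measure does not increase Lebesgue norms. Hence $-L_t$ has a density $\varrho_t$ satisfying, with $1/q+1/q'=1$,
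\begin{equation}\label{rho}
\|\varrho_t\|_{q'}\leq Ct^{-d/(\alpha q)},\qquad\|\nabla^j\varrho_t\|_1\leq Ct^{-j/\alpha},\quad j=0,1,2 .
\end{equation}
For $\lambda>0$ let $G:=\int_0^\infty\e^{-\lambda t}\varrho_t\,\dif t$ be the resolvent kernel. Thus $(\lambda-\sA)(G*f)=f$ for $f\in C_b^\infty$.

\begin{lemma}\label{kernel}
For $\lambda$ large enough, $G\in L^{q'}$,
\begin{equation}\label{G}
\|\nabla G\|_1\leq\frac1{10K},\qquad\|J_z\nabla G\|_1\leq|z|^{\gamma-1},\qquad\|D_zG\|_1\leq|z|^\gamma\wedge1,
\end{equation}
and there is a function $H\geq0$ with $\|H\|_1\leq\frac12$ such that
\begin{equation}\label{H}
|\sP^{v,a}(G*f)|\leq H*|f|\quad\text{everywhere}
\end{equation}
for all admissible $(v,a)$ and all bounded Borel $f$.
\end{lemma}

\begin{proof}
Since $q>d/\alpha$, \eqref{rho} gives $G\in L^{q'}$. It also gives
$$
\|J_z\nabla\varrho_t\|_1\leq C\min\{t^{-1/\alpha},|z|t^{-2/\alpha}\}\leq C|z|^{\gamma-1}t^{-\gamma/\alpha}.
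$$
Integrating in $t$ and using $1<\gamma<\alpha$, we find
$$
\eps_\lambda:=\|G\|_1+\|\nabla G\|_1+\sup_{z\neq0}|z|^{1-\gamma}\|J_z\nabla G\|_1\to0\qquad(\lambda\to\infty).
$$
For $|z|\leq1$ we have $D_zG=\int_0^1z\cdot J_{sz}\nabla G\,\dif s$, so $\|D_zG\|_1\leq2\eps_\lambda(|z|^\gamma\wedge1)$ for all $z$. The function $G*f$ is $C^1$ with gradient $\nabla G*f$. Hence \eqref{H} holds with
$$
H:=K|\nabla G|+\int_{\R^d}|D_zG|\,m(z)\nu(\dif z),
$$
and $\|H\|_1\leq C\eps_\lambda$ by \eqref{m}.
\end{proof}

We fix such a $\lambda$. If $w$ is bounded, $g\geq0$ and $0\leq w\leq g+H*w$, then iteration gives $w\leq\sum_{j\geq0}H^{*j}*g$. Thus, for bounded $w$ and $p\geq1$,
\begin{equation}\label{iter}
0\leq w\leq g+H*w\quad\Longrightarrow\quad\|w\|_p\leq2\|g\|_p .
\end{equation}

\section{Krylov-type estimate and Zvonkin's transformation}

Fix the starting point $x$. An \emph{admissible process} is one of the form
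\begin{equation}\label{adm}
X_t=x+\int_0^tv_s\dif s+\int_0^t\!\!\int_0^\infty\!\!\!\int_{\R^d}1_{[0,a_s(z)]}(r)\,z\,\hat\cN(\dif z,\dif r,\dif s),
\end{equation}
where $v_s$ and $a_s(z)$ are predictable and each $(v_s,a_s)$ is admissible. Its \emph{defect} is
$$
\cE_t(X):=|v_t-b(X_t)|+\int_{\R^d}(|z|^\gamma\wedge1)\,|a_t(z)-\sigma(X_t,z)|\,\nu(\dif z).
$$
A solution of \eqref{sde} is an admissible process whose defect vanishes for almost every $t$.

\subsection{Krylov's estimate}

\begin{lemma}\label{krylov}
For each $T>0$ there is $C_T$ such that, for all admissible processes $X$ and all Borel $f\geq0$,
\begin{equation}\label{kry}
\mE\int_0^Tf(X_t)\dif t\leq C_T\|f\|_q .
\end{equation}
\end{lemma}

\begin{proof}
Put $\mu(f):=\mE\int_0^\infty\e^{-\lambda t}f(X_t)\dif t$. Let $0\leq f\in C_b^\infty$ and $u=G*f$. It\^o's formula for $\e^{-\lambda t}u(X_t)$ and \eqref{H} give
$$
\mu(f)=u(x)+\mE\int_0^\infty\e^{-\lambda t}\sP^{v_t,a_t}u(X_t)\dif t\leq G*f(x)+\mu(H*f).
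$$
The function $H*f$ is again nonnegative and in $C_b^\infty$, so we can iterate. Since $\|H^{*j}*f\|_\infty\to0$, we obtain
$$
\mu(f)\leq\sum_{j\geq0}G*H^{*j}*f(x)\leq2\|G\|_{q'}\|f\|_q .
$$
By duality, the finite measure $\mu$ has a density of $L^{q'}$-norm at most $2\|G\|_{q'}$. This proves \eqref{kry}.
\end{proof}

\subsection{Zvonkin's transformation}

Write $\sP_y:=\sP^{b(y),\sigma^\circ(y,\cdot)}$, which for fixed $y$ commutes with translations. It acts componentwise on vector-valued functions. By \eqref{H}, the map sending $f$ to $y\mapsto b(y)+\sP_y(G*f)(y)$ is a $\frac12$-contraction on the bounded Borel functions $\R^d\to\R^d$, in the supremum norm. Its fixed point $f$ satisfies $|f|\leq2K$ and
\begin{equation}\label{fix}
f(y)=b(y)+\sP_yu(y)\quad\text{for all }y,\qquad\text{where }u:=G*f .
\end{equation}
From \eqref{G},
\begin{equation}\label{u}
|\nabla u|\leq\tfrac15,\qquad|J_z\nabla u|\leq C|z|^{\gamma-1},\qquad|D_zu|\leq C(|z|^\gamma\wedge1).
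\end{equation}

We use two standard facts about the Hardy--Littlewood maximal operator $\cM$; see \cite{St,Ha}. It is bounded on $L^p$ for $p>1$, and for $g\in C^1(\R^d)$ and all $y,y'$,
\begin{equation}\label{max}
|g(y)-g(y')|\leq C|y-y'|\big(\cM|\nabla g|(y)+\cM|\nabla g|(y')\big).
\end{equation}

\begin{lemma}\label{reg}
Let $Q(y,y'):=\int_{|z|\leq1}|J_zu(y)-J_zu(y')|^2\nu(\dif z)$. Then
\begin{equation}\label{Q1}
Q(y,y')\leq C|y-y'|^{2\gamma-\alpha}.
\end{equation}
If $d\geq2$, there is a nonnegative Borel function $\Gamma\in L^q$ such that, for all $y\neq y'$,
\begin{equation}\label{Q2}
Q(y,y')\leq|y-y'|^2\big(\Gamma(y)+\Gamma(y')\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell=|y-y'|$. By \eqref{u},
$$
|J_zu(y)-J_zu(y')|\leq C\min\{|z|\ell^{\gamma-1},\ell|z|^{\gamma-1}\}.
$$
Use the first bound for $|z|\leq\ell$ and the second for $|z|>\ell$. Since $2\gamma-2<\alpha<2$, this gives \eqref{Q1}.

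Now let $d\geq2$ and $p=2q$. We have $|f|\leq|b|+H*|f|$, so $f\in L^p$ by \eqref{iter}. Taking a difference in \eqref{fix} gives
$$
J_hf(y)=J_hb(y)+\sP_{y+h}(G*J_hf)(y)+(\sP_{y+h}-\sP_y)u(y).
$$
By \eqref{u}, the last term is bounded in modulus by $|J_hb(y)|$ plus a constant times
\begin{align*}
&\int_{|z|\leq1}|z|^\gamma|\sigma(y+h,z)-\sigma(y,z)|\nu(\dif z)\\
&\qquad\leq\Big(\int_{|z|\leq1}|z|^{2\gamma-1}\nu(\dif z)\Big)^{1/2}\Big(k_1|h|\big(\zeta(y)+\zeta(y+h)\big)\Big)^{1/2}.
\end{align*}
Here we used the Cauchy--Schwarz inequality and \eqref{a1}, and the integral on the right is finite by \eqref{gamma}. Therefore
$$
|J_hf|\leq2|J_hb|+C|h|^{1/2}\big(\zeta+\zeta(\cdot+h)\big)^{1/2}+H*|J_hf| .
$$
By \eqref{iter}, $\|J_hf\|_p\leq C|h|^\theta$ for $|h|\leq1$. The same bound holds for $|h|>1$ because $f\in L^p$. Consequently,
$$
\|J_zJ_z\nabla u\|_p\leq\|J_z\nabla G\|_1\|J_zf\|_p\leq C|z|^{\vartheta}.
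$$
The function $\omega(z):=\|J_z\nabla u\|_p$ is bounded, and the identity $2J_z=J_{2z}-J_zJ_z$ shows that $\omega(z)\leq\frac12\omega(2z)+C|z|^\vartheta$. As $\vartheta<1$, iteration yields $\omega(z)\leq C|z|^\vartheta$.

By \eqref{max} with $g=J_zu$, inequality \eqref{Q2} holds with
$$
\Gamma:=C\int_{|z|\leq1}\big(\cM|J_z\nabla u|\big)^2\nu(\dif z).
$$
Minkowski's inequality gives $\|\Gamma\|_q\leq C\int_{|z|\leq1}\omega(z)^2\nu(\dif z)$, which is finite since $2\vartheta>\alpha$.
\end{proof}

\begin{lemma}\label{zvon}
Let $\Phi(y):=y+u(y)$. For every admissible process $X$,
\begin{align*}
\Phi(X_t)=\Phi(x)&+\int_0^t\big(\lambda u(X_s)+e_s\big)\dif s\\
&+\int_0^t\!\!\int_0^\infty\!\!\!\int_{\R^d}1_{[0,a_s(z)]}(r)\,J_z\Phi(X_{s-})\,\hat\cN(\dif z,\dif r,\dif s),
\end{align*}
where $|e_s|\leq C\cE_s(X)$.
\end{lemma}

\begin{proof}
Let $f_n$ be standard mollifications of $f$ and $u_n=G*f_n$. Since $\sA u_n=\lambda u_n-f_n$, It\^o's formula reads
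\begin{align*}
u_n(X_t)=u_n(x)&+\int_0^t\big(\lambda u_n-f_n+\sP^{v_s,a_s^\circ}u_n\big)(X_s)\dif s\\
&+\int_0^t\!\!\int_0^\infty\!\!\!\int_{\R^d}1_{[0,a_s(z)]}(r)\,J_zu_n(X_{s-})\,\hat\cN(\dif z,\dif r,\dif s).
\end{align*}
We have $f_n\to f$ boundedly and almost everywhere. Hence $u_n\to u$ and, by \eqref{H}, $\sP^{v,a}u_n\to\sP^{v,a}u$, boundedly and at every point. By \eqref{kry}, $f_n(X_s)\to f(X_s)$ for $\mP\otimes\dif s$-almost all $(\omega,s)$. Finally, $|J_zu_n|\leq|z|$, so the small-jump integrals converge in $L^2$, while the large-jump integrals are finite sums. Thus the formula holds for $u$ and $f$. Adding \eqref{adm} and using \eqref{fix}, we get the claim with
$$
e_s=v_s-b(X_s)+\big(\sP^{v_s,a_s^\circ}-\sP_{X_s}\big)u(X_s).
$$
The bound on $e_s$ follows from \eqref{u}.
\end{proof}

\section{Proof of the main result}

Uniqueness and existence both follow from the next estimate.

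\begin{lemma}\label{stab}
Let $X,Y$ be admissible processes, let $\tau\leq T$ be a stopping time, and put $\cD:=\mE\int_0^\tau(\cE_t(X)+\cE_t(Y))\dif t$. Then, for all $\delta,\eps\in(0,1)$ and $M>0$,
$$
\mP\Big(\sup_{t\leq\tau}|X_t-Y_t|>\delta\Big)\leq\frac CM+\frac{C\e^M}\delta\Big(\eps^{2\gamma-\alpha-1}+\frac{\cD}\eps\Big),
$$
where $C$ does not depend on $X,Y,\tau,\delta,\eps,M$.
\end{lemma}

\begin{proof}
Let $\phi(w):=(\eps^2+|w|^2)^{1/2}$ and $V:=1-\e^{-\phi}$. Then $V\in C_b^2$, $0\leq V\leq1$ and $|\nabla V|\leq1$. Put
$$
R(w,\eta):=V(w+\eta)-V(w)-\eta\cdot\nabla V(w).
$$
The function $1-\e^{-s}$ is concave with slope in $(0,1]$ for $s\geq0$, and $\phi$ is convex. So $R$ is at most the corresponding Taylor remainder of $\phi$. This gives
\begin{align}
R(w,\eta)&\leq\min\big\{2|\eta|,\ |\eta|^2/\phi(w)\big\},\label{R1}\\
R(w,\eta)&\leq4\eps^2|\eta|^2/\phi(w)^3\qquad\text{if }d=1\text{ and }|\eta|\leq|w|/2.\label{R2}
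\end{align}
For \eqref{R1} we used $\sqrt{s+s'}\leq\sqrt s+s'/(2\sqrt s)$, and for \eqref{R2} that $\phi''=\eps^2/\phi^3$.

Set $Z:=X-Y$ and $U:=\Phi(X)-\Phi(Y)$, so that $|U|\geq\frac45|Z|$. Primes mark the coefficients of $Y$, and we suppress the time variable. A mark $(z,r)$ makes $U$ jump by
$$
\eta=1_{[0,a(z)]}(r)J_z\Phi(X)-1_{[0,a'(z)]}(r)J_z\Phi(Y).
$$
By Lemma \ref{zvon} and It\^o's formula, $V(U_t)-\int_0^tI_s\dif s$ is a square integrable martingale, where
\begin{align*}
I={}&\nabla V(U)\cdot\big(\lambda u(X)-\lambda u(Y)+e-e'\big)+\int_{|z|\leq1}\int_0^\infty R(U,\eta)\,\dif r\,\nu(\dif z)\\
&+\int_{|z|>1}\int_0^\infty\big(V(U+\eta)-V(U)\big)\dif r\,\nu(\dif z).
\end{align*}
The first term is at most $\lambda|Z|+C\cE$, where $\cE:=\cE(X)+\cE(Y)$. In the integrals, $\eta=0$ for $r>a\vee a'$, and two ranges of $r$ remain.

\emph{Both processes jump: $r\leq a\wedge a'$.} Here $\eta=J_zu(X)-J_zu(Y)$, so $|\eta|\leq\frac25|Z|\leq\frac12|U|$. The marks with $|z|>1$ contribute at most $C|Z|$. If $d\geq2$, by \eqref{R1} and \eqref{Q2} those with $|z|\leq1$ contribute at most
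$$
k_1Q(X,Y)/\phi(U)\leq C|Z|\big(\Gamma(X)+\Gamma(Y)\big).
$$
If $d=1$, by \eqref{R2} and \eqref{Q1} they contribute at most
$$
C\eps^2\phi(U)^{2\gamma-\alpha-3}\leq C\eps^{2\gamma-\alpha-1}.
$$

\emph{One process jumps: $a\wedge a'<r\leq a\vee a'$.} Here $|\eta|\leq2|z|$. By \eqref{R1} and $0\leq V\leq1$, the integrands are at most $C(|z|\wedge1)$ and also at most $C\eps^{-1}(|z|^\gamma\wedge1)$. This range of $r$ has length
$$
|a-a'|\leq|\sigma(X,z)-\sigma(Y,z)|+\big(|a-\sigma(X,z)|+|a'-\sigma(Y,z)|\big).
$$
Use the first bound with the first summand and the second bound with the second. By \eqref{a1}, the contribution is at most $C|Z|(\zeta(X)+\zeta(Y))+C\cE/\eps$.

Let $F:=1+\zeta+\Gamma$, with $\Gamma:=0$ if $d=1$. When $|Z|\leq1$ we have $|Z|\leq CV(U)$, and hence
$$
I\leq C_1V(U)\big(F(X)+F(Y)\big)+C\eps^{2\gamma-\alpha-1}+C\cE/\eps .
$$
Put $A_t:=C_1\int_0^t(F(X_s)+F(Y_s))\dif s$. Then $\mE A_T\leq C$ by \eqref{kry}. Stop $\e^{-A}V(U)$ at $\tau':=\tau\wedge\inf\{t:|Z_t|>\delta\}$. Since $V(0)\leq\eps\leq\eps^{2\gamma-\alpha-1}$, we get
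$$
\mE\big[\e^{-A_{\tau'}}V(U_{\tau'})\big]\leq C\big(\eps^{2\gamma-\alpha-1}+\cD/\eps\big).
$$
On the event in the lemma, $|Z_{\tau'}|\geq\delta$ and so $V(U_{\tau'})\geq\delta/C$. Split this event according to whether $A_T>M$, and apply Markov's inequality to each part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1: existence under (H$\sigma'$) and (Hb$'$).}
Let $X^n$ be the admissible process with coefficients
$$
(v_t,a_t)=\big(b(\xi^n_t),\sigma(\xi^n_t,\cdot)\big),\qquad\xi^n_t:=X^n_{(t-1/n)-},
$$
where $X^n_s:=x$ for $s\leq0$. It is constructed successively on the intervals $[j/n,(j+1)/n]$ and is adapted to the filtration of $\cN$. The coefficients are bounded and $\alpha>1$, so $\mE|X^n_t-\xi^n_t|\leq Cn^{-1/2}$. Its defect is $\Theta(\xi^n_t,X^n_t)$, where
$$
\Theta(y,y'):=|b(y)-b(y')|+\int_{\R^d}(|z|^\gamma\wedge1)|\sigma(y,z)-\sigma(y',z)|\nu(\dif z).
$$

Suppose that processes $Y^n$ satisfy \eqref{kry} and that $\xi^n-Y^n\to0$ in $\mP\otimes\dif t$-measure on $\Omega\times[0,T]$. We claim that
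\begin{equation}\label{theta}
\mE\int_0^T\Theta(\xi^n_t,Y^n_t)\dif t\to0 .
\end{equation}
Indeed, $|\sigma(y,z)-\sigma(y',z)|\leq\min\{2m(z),C|y-y'|^\beta\}$. By \eqref{m} and dominated convergence, the integral in $\Theta$ is therefore bounded and tends to zero uniformly as $|y-y'|\to0$. For the drift, take any $\bar b\in C_c(\R^d;\R^d)$. Its uniform continuity, together with \eqref{kry} for $Y^n$ and for $X^n$ shifted in time, gives
$$
\limsup_{n\to\infty}\mE\int_0^T|b(\xi^n_t)-b(Y^n_t)|\dif t\leq2C_T\|b-\bar b\|_q .
$$
The right side can be made arbitrarily small, which proves \eqref{theta}.

With $Y^n=X^n$, \eqref{theta} says that $\mE\int_0^T\cE_t(X^n)\dif t\to0$. Apply Lemma \ref{stab} to $X^n$ and $X^k$, and let $n,k\to\infty$, then $\eps\to0$, then $M\to\infty$. We find that $X^n$ converges in probability, uniformly on bounded intervals, to a c\`adl\`ag process $X$ adapted to the filtration of $\cN$. Estimate \eqref{kry} passes to $X$ for $f\in C_c$, and then for all Borel $f\geq0$ by duality.

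So \eqref{theta} also holds with $Y^n=X$. It shows that the drift integrals of $X^n$ converge in $L^1$, and their small-jump integrals in $L^2$, to those in \eqref{sde}. It also shows that the expected number of large jumps before time $T$ accepted by only one of $\sigma(\xi^n_s,z)$ and $\sigma(X_{s-},z)$ tends to zero. Hence $X$ is a strong solution of \eqref{sde} on $[0,\infty)$.

\medskip
{\bf Step 2: localization.}
Now assume {\bf (H$\sigma$)} and {\bf (Hb)}. Fix $n>|x|$, take the data belonging to $B_{n+2}$, and let $B:=B_{n+1}$. On $B$, replace $\zeta$ by the upper limit of the averages of $|\zeta|$ over balls of radius $1/j$, which equals $|\zeta|$ almost everywhere. Average \eqref{a1} over such balls about two points, and use Fatou's lemma and the continuity of $\sigma(\cdot,z)$. This shows that \eqref{a1} now holds for every pair of distinct points of $B$.

Choose $x_0\in B$ with $\zeta(x_0)<\infty$ and a Lipschitz function $\chi$ with $1_{B_n}\leq\chi\leq1_B$. Set
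$$
\sigma_0:=\sigma(x_0,\cdot),\qquad\sigma_n:=\sigma_0+\chi\,(\sigma-\sigma_0),\qquad b_n:=\chi b .
$$
For any function $g$,
\begin{align*}
|(\chi g)(y)-(\chi g)(y')|\leq{}&C(|y-y'|\wedge1)\big(|g1_B|(y)+|g1_B|(y')\big)\\
&+|g(y)-g(y')|1_B(y)1_B(y').
\end{align*}
With $g=\sigma(\cdot,z)-\sigma_0(z)$, this shows that $\sigma_n$ satisfies {\bf (H$\sigma'$)} with $C(1+\zeta)1_B$ in place of $\zeta$.

For $d\geq2$, the choice $g=b$ gives $\int_{\R^d}\|J_wb_n\|_p^p|w|^{-d-\theta p}\dif w<\infty$. Averaging the inequality $\|J_hb_n\|_p\leq\|J_wb_n\|_p+\|J_{h-w}b_n\|_p$ over $|w|\leq|h|$, we obtain $\|J_hb_n\|_p\leq C|h|^\theta$. Since $b_n$ is bounded and all supports are compact, $p$, $q$ and $\theta$ may be decreased. As $d/\alpha>1$, we can thus arrange that $p=2q$ and that {\bf (Hb$'$)} holds. For $d=1$, {\bf (Hb$'$)} is immediate.

Let $X^{(n)}$ be the solution given by Step 1 for $(b_n,\sigma_n)$, and let $\tau_n:=\tau_n(X^{(n)})$. It satisfies the original equation on $[0,\tau_n]$. Let $Y$ be any process that satisfies the original equation on $[0,\tau]$, where $\tau=\tau_n(Y)$. On this interval $Y$ agrees with the admissible process whose coefficients are $b_n(Y_{(t\wedge\tau)-})$ and $\sigma_n(Y_{(t\wedge\tau)-},\cdot)$, and the defect of that process vanishes for almost every $t<\tau$. Lemma \ref{stab}, with stopping time $\tau\wedge T$ and $\cD=0$, gives
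\begin{equation}\label{loc}
Y=X^{(n)}\ \text{ on }[0,\tau_n(Y)],\qquad\text{and therefore}\quad\tau_n(Y)=\tau_n .
\end{equation}

Taking $Y=X^{(n+1)}$ shows that the $X^{(n)}$ are consistent. Put $\varsigma:=\lim_n\tau_n$ and $X:=X^{(n)}$ on $[0,\tau_n]$. If $\tau_n<\infty$, then $|X_{\tau_n}|\geq n$, and $\tau_n<\tau_k\leq\varsigma$ for all $k>|X_{\tau_n}|$. So $(X,\varsigma)$ is a strong solution. By \eqref{loc} it is the only solution.

\medskip
{\bf Step 3: explosion.}
Fix $k\in\mathbb N$ and $g\in C_c^\infty$ with $1_{B_k}\leq g\leq1_{B_{k+1}}$. The function $\sL g$ is bounded on $B_{k+1}$ and nonnegative outside it, so $\sL g\geq-C$ on $\R^d$. Hence $g(X_{t\wedge\tau_n})+C(t\wedge\tau_n)$, $t\leq T$, is a submartingale with values in $[0,1+CT]$. Doob's upcrossing inequality holds for it uniformly in $n$. Therefore $g(X_t)$ has a limit as $t\uparrow\varsigma$, almost surely on $\{\varsigma\leq T\}$. The limit is zero, because $g(X_{\tau_n})=0$ for large $n$. Thus $|X_t|>k$ for all $t$ close to $\varsigma$. As $k$ and $T$ are arbitrary, \eqref{xt} follows.
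\end{proof}

\begin{thebibliography}{99}

\bibitem{ABM} S. Athreya, O. Butkovsky and L. Mytnik: Strong existence and uniqueness for stable stochastic differential equations with distributional drift. arXiv:1801.03473.

\bibitem{BJ} K. Bogdan and T. Jakubowski: Estimates of heat kernel of fractional Laplacian perturbed by gradient operators. \emph{Comm. Math. Phys.} {\bf 271} (2007), 179--198.

\bibitem{CW} Z.-Q. Chen and J.-M. Wang: Perturbation by non-local operators. arXiv:1312.7594.

\bibitem{CZ} Z.-Q. Chen and X. Zhang: Heat kernels and analyticity of non-symmetric jump diffusion semigroups. \emph{Probab. Theory Related Fields} {\bf 165} (2016), 267--312.

\bibitem{CZZ} Z.-Q. Chen, X. Zhang and G. Zhao: Well-posedness of supercritical SDE driven by L\'evy processes with irregular drifts. arXiv:1709.04632.

\bibitem{CD} G. Crippa and C. De Lellis: Estimates and regularity results for the DiPerna--Lions flow. \emph{J. Reine Angew. Math.} {\bf 616} (2008), 15--46.

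\bibitem{GK} I. Gy\"ongy and N. Krylov: Existence of strong solutions for It\^o's stochastic equations via approximations. \emph{Probab. Theory Related Fields} {\bf 105} (1996), 143--158.

\bibitem{Ha} P. Haj{\l}asz: Sobolev spaces on an arbitrary metric space. \emph{Potential Anal.} {\bf 5} (1996), 403--415.

\bibitem{Jin} P. Jin: Well-posedness of the martingale problem for non-local perturbations of L\'evy-type generators. arXiv:1708.04467.

\bibitem{Ko} T. Komatsu: On the martingale problem for generators of stable processes with perturbations. \emph{Osaka J. Math.} {\bf 21} (1984), 113--132.

\bibitem{Ku} T. G. Kurtz: Equivalence of stochastic equations and martingale problems. In \emph{Stochastic Analysis 2010}, Springer, 2011, 113--130.

\bibitem{KP} T. G. Kurtz and P. E. Protter: Weak convergence of stochastic integrals and differential equations II. In \emph{Lecture Notes in Math.} {\bf 1627}, Springer, 1996, 197--285.

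\bibitem{LM} Z. Li and L. Mytnik: Strong solutions for stochastic differential equations with jumps. arXiv:0910.0950.

\bibitem{Pr} E. Priola: Pathwise uniqueness for singular SDEs driven by stable processes. \emph{Osaka J. Math.} {\bf 49} (2012), 421--447.

\bibitem{Sa} K. Sato: \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\bibitem{SX} R. Song and L. Xie: Weak and strong well-posedness of critical and supercritical SDEs with singular coefficients. arXiv:1806.09033.

\bibitem{St} E. M. Stein: \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\bibitem{TTW} H. Tanaka, M. Tsuchiya and S. Watanabe: Perturbation of drift-type for L\'evy processes. \emph{J. Math. Kyoto Univ.} {\bf 14} (1974), 73--92.

\bibitem{XX} L. Xie and L. Xu: Irregular stochastic differential equations driven by a family of Markov processes. arXiv:1610.07248.

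\bibitem{XZ} L. Xie and X. Zhang: Ergodicity of stochastic differential equations with jumps and singular coefficients. arXiv:1705.07402.

\bibitem{YW} T. Yamada and S. Watanabe: On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.} {\bf 11} (1971), 155--167.

\bibitem{Zh} X. Zhang: Stochastic differential equations with Sobolev drifts and driven by $\alpha$-stable processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 49} (2013), 1057--1079.

\bibitem{Zhao} G. Zhao: Regularity properties of jump diffusions with irregular coefficients. arXiv:1812.08001.

\bibitem{Zv} A. K. Zvonkin: A transformation of the phase space of a diffusion process that removes the drift. \emph{Mat. Sb.} {\bf 93} (1974), 129--149.

\end{thebibliography}

\end{document}
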